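\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\cB{\mathcal{B}}

\title{Two-regular subgraphs of linear hypergraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Janzer, Sudakov and Tomon that an $n$-vertex linear $3$-uniform hypergraph with no $2$-regular subhypergraph has at most $n\exp(C\sqrt{(\log n)(\log\log n)})$ edges. The proof is self-contained and consists of two elementary counting lemmas and a greedy packing.
\end{abstract}

\section{Introduction}

An \emph{$r$-regular subhypergraph} of a hypergraph is a non-empty set of edges which covers every vertex either $r$ times or not at all. How dense must a hypergraph be to force one? For graphs and $r\geq 3$, this is the Erd\H os--Sauer problem, which was solved by Janzer and Sudakov \cite{JS}. For hypergraphs of higher uniformity, it was studied by Mubayi and Verstra\"ete \cite{MV}, Kim \cite{Kim}, and Han and Kim \cite{HK}.

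We consider $3$-uniform hypergraphs (or $3$-graphs) which are \emph{linear}, meaning that no pair of vertices lies in two edges. Let $f(n)$ denote the largest size of a linear $3$-graph on $n$ vertices with no $2$-regular subhypergraph. Dellamonica, Haxell, \L uczak, Mubayi, Nagle, Person, R\"odl, Schacht and Verstra\"ete \cite{DHL} showed that $f(n)=\Omega(n\log n)$ and $f(n)=O(n^{3/2}(\log n)^5)$, and conjectured that $f(n)=n^{1+o(1)}$. Janzer, Sudakov and Tomon confirmed the conjecture in the following form.

\begin{theorem}[\cite{JST}]\label{thm:main}
There is a constant $C$ such that for every $n\geq 3$,
$$f(n)\leq n\exp\big(C\sqrt{(\log n)(\log\log n)}\big).$$
\end{theorem}

We give a simpler proof of this theorem. It yields the following explicit bound.

\begin{theorem}\label{thm:explicit}
For all integers $n,k\geq 2$,
$$f(n)\leq \big(100k^2\lceil\log_2 n\rceil\big)^{k+4}\,n^{1+1/k}.$$
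\end{theorem}

To deduce Theorem \ref{thm:main}, take $k=\lceil\sqrt{\log n/\log\log n}\,\rceil\geq 2$. Then $\log(f(n)/n)$ is at most $O(k\log\log n)+(\log n)/k=O(\sqrt{(\log n)(\log\log n)})$.

The proof in \cite{JST} regularizes the $3$-graph and encodes it as a properly edge-coloured graph. It then uses the pigeonhole principle to find two collections of rainbow cycles with the same colours, or two collections of rainbow paths with the same colours and endpoints. Most of the work goes into controlling how the two collections intersect. This is done in two different ways, according to whether the graph has many or few homomorphic cycles, and it relies on an inequality of Janzer \cite{Jan} for the number of degenerate cycles.

We keep the encoding and the idea of applying the pigeonhole principle to collections of rainbow paths. The new point is that we first fix a family of vertex-disjoint theta graphs and use only their paths, so unwanted intersections cannot occur. As a result, we need no homomorphism counts and no separation conditions on the paths. We also avoid the regularization by putting weights into the pigeonhole argument, and we make no random choices.

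\medskip

\noindent
\textbf{Organization.} Section \ref{sect:prelim} contains the two counting lemmas, and Section \ref{sect:proof} contains the proof of Theorem \ref{thm:explicit}. In Section \ref{sect:remarks}, we comment on the bound.

\section{Preliminaries}\label{sect:prelim}

All graphs are simple. An edge-colouring is \emph{proper} if edges of the same colour are disjoint, and a path is \emph{rainbow} if its edges have distinct colours. We use the standard fact that an $n$-vertex (hyper)graph with more than $\delta n$ edges has a non-empty sub(hyper)graph of minimum degree greater than $\delta$, obtained by repeatedly deleting vertices of degree at most $\delta$.

Two different matchings which cover the same vertices give a $2$-regular subhypergraph. Counting matchings to find such a pair is a known method, see \cite{DHL} and \cite[Lemma 3.12]{JST}. Our first lemma is a weighted form of it. Here the hypergraph may have repeated edges, which we treat as distinct.

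\begin{lemma}\label{lem:matchings}
Let $r\geq 3$ and $D\geq 1$. Let $F$ be a hypergraph with maximum degree at most $D$ and no $2$-regular subhypergraph, whose edges are non-empty and have size at most $r$. If $w:V(F)\to[0,\infty)$ satisfies $\prod_{v\in A}w(v)\geq 1/D$ for every edge $A$, then
$$e(F)\leq rD\sum_{v\in V(F)}w(v).$$
\end{lemma}

\begin{proof}
Let $Z(F)=\sum_M D^{-|M|}$, where $M$ runs over all matchings of $F$, including the empty one. Distinct matchings cover distinct sets of vertices, since otherwise their symmetric difference is $2$-regular. Hence,
$$Z(F)\leq \sum_M\prod_{v\in V(M)}w(v)\leq \prod_{v\in V(F)}(1+w(v))\leq \exp\Big(\sum_{v\in V(F)}w(v)\Big).$$

It remains to show that $Z(F)\geq \exp(\frac{N}{rD})$, where $N=e(F)$. We use induction on $N$, the case $N=0$ being trivial. Fix an edge $A$. It meets at most $rD$ edges, including itself. Splitting the matchings according to whether they use $A$, and applying the induction hypothesis to $F-A$ and to the edges disjoint from $A$, we get
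\begin{align*}
Z(F)&\geq \exp\Big(\frac{N-1}{rD}\Big)+\frac1D\exp\Big(\frac{N-rD}{rD}\Big)\\
&\geq \exp\Big(\frac{N}{rD}\Big)\Big(1-\frac{1}{rD}+\frac{1}{3D}\Big)\geq \exp\Big(\frac{N}{rD}\Big).\qedhere
\end{align*}
\end{proof}

Next, we define the theta graphs that we are going to pack.

\begin{definition}
A \emph{$(k,t)$-bundle} in an edge-coloured graph is a set of $t$ internally vertex-disjoint rainbow paths which have the same two endpoints and the same length $\ell$, where $2\leq \ell\leq k$. Different paths of a bundle are allowed to share colours.
\end{definition}

The second lemma is a coloured variant of the bound of Faudree and Simonovits \cite{FS} for theta graphs. We prove it by a standard induction on the length of the paths (compare \cite{CJL}). For fixed $k$ and $t$, Janzer \cite{Jan} showed that $O(n^{1+1/k})$ edges even force a theta graph in which all colours are distinct, but we do not need this.

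\begin{lemma}\label{lem:bundle}
Let $k,t\geq 2$ be integers. A properly edge-coloured graph $G$ on $n$ vertices with no $(k,t)$-bundle has at most $2tk^2n^{1+1/k}$ edges.
\end{lemma}

\begin{proof}
Let $K=tk^2$. We claim that for $1\leq \ell\leq k$, any two vertices $u,v$ are joined by at most $K^{\ell-1}$ rainbow paths of length $\ell$. This is clear for $\ell=1$. For $\ell\geq 2$, take a maximal set of internally vertex-disjoint such paths. It has fewer than $t$ members, so the set $W$ of their internal vertices has size at most $tk$. By maximality, every rainbow path of length $\ell$ from $u$ to $v$ has an internal vertex in $W$, which cuts it into rainbow paths of lengths $i$ and $\ell-i$ for some $1\leq i<\ell$. There are at most $tk\cdot k=K$ choices for this vertex and $i$. By induction, each choice accounts for at most $K^{i-1}K^{\ell-i-1}=K^{\ell-2}$ paths, which proves the claim.

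Suppose that $e(G)>2Kn^{1+1/k}$, and pass to a subgraph of minimum degree greater than $2Kn^{1/k}\geq Kn^{1/k}+2k$. At the last vertex of a rainbow path of length less than $k$, at most $k$ edges lead back to the path and at most $k$ edges repeat one of its colours. So the path has at least $Kn^{1/k}$ rainbow extensions by one edge. Thus at least $K^kn$ rainbow paths of length $k$ start at any given vertex of the subgraph. At least $K^k$ of them end at the same vertex, contradicting the claim.
\end{proof}

\section{$2$-regular subhypergraphs}\label{sect:proof}

We now prove Theorem \ref{thm:explicit}, beginning with a sketch. We group the edges of the $3$-graph according to the largest degree of their three vertices. If the second largest degree in an edge is not much smaller than the largest, then Lemma \ref{lem:matchings} applies directly. In each remaining edge, we regard the vertex of largest degree as a colour on the other two. This gives a graph whose degrees are much smaller than our bound on its colour classes. Deleting vertices from such a graph is cheap, so if it has many edges, then we can greedily find vertex-disjoint bundles with far more paths in total than there are colours. We then apply Lemma \ref{lem:matchings} to the colour sets of these paths.

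\subsection{Packing bundles}

Call a subgraph of an edge-coloured graph \emph{good} if it is a non-empty union of vertex-disjoint cycles and each of its colours occurs on exactly two of its edges.

\begin{lemma}\label{lem:packing}
Let $k\geq 2$ and $q\geq 6k$ be integers, let $t=q^{k+1}$ and let $\Delta>0$. Let $G$ be an $n$-vertex graph with maximum degree at most $\Delta/t$, properly edge-coloured from a set of $s$ colours, each of which is used at most $\Delta$ times. If $G$ has no good subgraph, then
$$e(G)\leq \frac{12k^2s\Delta}{q}+2tk^2n^{1+1/k}.$$
\end{lemma}

\begin{proof}
Let $\cB$ be a maximal family of pairwise vertex-disjoint $(k,t)$-bundles such that every colour appears on at most $2t$ of their paths in total, and let $b=|\cB|$. Define a hypergraph $F$ whose vertices are the $s$ colours and the $b$ bundles. For each $B\in\cB$ and each path $P$ of $B$, it has an edge consisting of $B$ and the colours of $P$. Then $F$ has $bt$ edges, each of size at most $k+1$, and maximum degree at most $2t$.

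A $2$-regular subhypergraph of $F$ would select zero or two paths from each bundle, in such a way that each colour appears on zero or two of the selected paths. Two paths of a bundle form a cycle, the bundles are vertex-disjoint and the paths are rainbow, so the selected paths would form a good subgraph of $G$. Hence, $F$ has no $2$-regular subhypergraph. As $q^{-(k+1)}=1/t$, we can apply Lemma~\ref{lem:matchings} with $r=k+1$, $D=2t$ and all weights equal to $1/q$. This gives $bt\leq 2t(k+1)(s+b)/q$. Since $2(k+1)\leq 3k\leq q/2$, we get $b\leq 3ks/q+b/2$, that is,
$$b\leq \frac{6ks}{q}.$$

Now delete from $G$
\begin{enumerate}
\item every edge that has a vertex in a bundle of $\cB$, and
\item every edge whose colour appears on more than $t$ of the paths of $\cB$.
\end{enumerate}
A bundle has at most $2+t(k-1)\leq tk$ vertices, so the first step deletes at most $btk\cdot\Delta/t=bk\Delta$ edges. The paths of $\cB$ have at most $btk$ edges in total, so the second step involves at most $bk$ colours and also deletes at most $bk\Delta$ edges. Any $(k,t)$-bundle in the remaining graph could be added to $\cB$, so by maximality there is none. Lemma \ref{lem:bundle} now gives $e(G)\leq 2bk\Delta+2tk^2n^{1+1/k}$, and the result follows from the bound on $b$.
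\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Set
$$\lambda=\lceil\log_2 n\rceil,\qquad q=100k^2\lambda,\qquad t=q^{k+1},\qquad \delta=q^3tn^{1/k}.$$
We have to show that $f(n)\leq \delta n$. Suppose not. Then there is a linear $3$-graph $H$ with at most $n$ vertices, $m>0$ edges, minimum degree greater than $\delta$ and no $2$-regular subhypergraph. Write $d(v)$ for the degree of $v$ in $H$, so that $\sum_v d(v)=3m$.

By linearity, all degrees are at most $n\leq 2^\lambda$. Hence, for some $\Delta\in\{2,4,\dots,2^\lambda\}$, there are at least $m/\lambda$ edges in which the largest of the three degrees lies in $(\Delta/2,\Delta]$. Let $E_1$ be the set of those among them in which the second largest degree exceeds $\Delta/t$, and let $E_2$ be the set of the others.

The $3$-graph formed by $E_1$ has maximum degree at most $\Delta$. Let $w(v)=\frac{2d(v)}{q\Delta}$. For every $A\in E_1$, we have
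$$\prod_{v\in A}w(v)\geq \Big(\frac{2}{q\Delta}\Big)^3\cdot\frac{\Delta}{2}\cdot\frac{\Delta}{t}\cdot\delta\geq\frac{1}{\Delta}.$$
Therefore, Lemma \ref{lem:matchings} with $r=3$ and $D=\Delta$ gives
$$|E_1|\leq 3\Delta\sum_v w(v)=\frac{18m}{q}.$$

To bound $|E_2|$, consider the disjoint sets $X=\{v:\Delta/2<d(v)\leq\Delta\}$ and $Y=\{v:d(v)\leq \Delta/t\}$. Every edge of $E_2$ has the form $xyz$ with $x\in X$ and $y,z\in Y$. Let $G$ be the graph on $Y$ which has an edge $yz$ of colour $x$ for each such $xyz\in E_2$. As $H$ is linear, $G$ is simple and properly edge-coloured. Its maximum degree is at most $\Delta/t$, and each colour is used at most $\Delta$ times. Moreover, $G$ has no good subgraph, since the corresponding triples would form a $2$-regular subhypergraph of $H$. The degree sum of $H$ shows that $|X|\leq 6m/\Delta$ and $|Y|\leq 3m/\delta$. Using also $|Y|\leq n$, we obtain from Lemma~\ref{lem:packing} that
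$$|E_2|=e(G)\leq \frac{12k^2\Delta}{q}\cdot\frac{6m}{\Delta}+2tk^2n^{1/k}\cdot\frac{3m}{\delta}=\frac{72k^2m}{q}+\frac{6k^2m}{q^3}.$$

Adding the two bounds gives
$$\frac{m}{\lambda}\leq |E_1|+|E_2|\leq \frac{(18+72+6)k^2m}{q}<\frac{m}{\lambda},$$
a contradiction.
\end{proof}

\section{Concluding remarks}\label{sect:remarks}

The shape of the bound in Theorem \ref{thm:main} comes from balancing two costs. Finding a bundle whose paths have length at most $k$ costs a factor $n^{1/k}$ in Lemma \ref{lem:bundle}. On the other hand, each bundle must contain $(k\log n)^{O(k)}$ paths for our application of Lemma \ref{lem:matchings} to work. Our argument therefore does not narrow the gap between Theorem \ref{thm:main} and the lower bound $\Omega(n\log n)$ of \cite{DHL}. It would be interesting to decide whether $f(n)\leq n(\log n)^{O(1)}$.

\end{document}
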